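\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Kk}{{\EuScript K}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Pp}{{\EuScript P}}
\newcommand{\B}{\overline{\EuScript B}}
\newcommand{\dg}{{\rm d}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[On the degree of polynomial images of a closed ball]{On the degree of polynomial images\\ of a closed ball}
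\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14P10, 52A20; Secondary: 41A10, 41A17, 90C22.}
\keywords{Closed ball, polynomial images, least degree, convex semialgebraic sets, cubic forms, polynomial paths.}

\begin{abstract}
We study the least degree of a polynomial map that sends a closed Euclidean ball, of any dimension, onto a given semialgebraic set. For sets with connected and dense interior, we bound this degree independently of the dimension of the set and of the number and degrees of the polynomials that describe it.

In the convex case we prove: {\em Every compact convex semialgebraic set is the image of a closed ball under a polynomial map of degree at most $3$}. This bound is optimal, and we identify the sets for which degree $2$ suffices.

In general the problem reduces to one variable: {\em If each point of a compact semialgebraic subset $\Ss$ of the unit ball is reached from the origin by a polynomial path of degree $\leq\lambda$ that at time $t\in[0,1]$ is at distance $\geq((1-t)/2)^\lambda$ from the complement of $\Ss$, then $\Ss$ is the image of a closed ball under a polynomial map of degree $\leq C\lambda\log\lambda$}. The constant $C$ is absolute, and the logarithm is needed even for finite unions of convex polygons.
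\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\B_m$ be the closed unit ball of $\R^m$ for the Euclidean norm $\|\cdot\|$. The \emph{degree} of a polynomial map $f:\R^m\to\R^n$ is the largest degree of its components. By the Tarski--Seidenberg theorem, $f(\B_m)$ is a compact \emph{semialgebraic} set, that is, a finite union of solution sets of finite systems of polynomial equations and inequalities.

Starting from a question of Kubjas, Parrilo and Sturmfels on convex polygons \cite{kps}, Fernando and Ueno \cite{fu} represented many semialgebraic sets in the form $f(\B_m)$, and asked how small the degree of $f$ can be. Their questions prescribe $m$. We leave $m$ free, and so look for the obstructions to low degree that come from the set alone.

\begin{prob}\label{prob}
Given a compact semialgebraic set $\Ss\subset\R^n$, estimate
$$
\dg(\Ss):=\inf\{\deg(f):\ m\geq1,\ f:\R^m\to\R^n\text{ polynomial},\ f(\B_m)=\Ss\}.
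$$
\end{prob}

The map $f$ has to reach each point of the boundary of $\Ss$ without ever crossing it. One could therefore expect $\dg(\Ss)$ to grow with the degree of the boundary, or with the complexity of its singularities. Our first main result says that for convex sets it does not.

\begin{thm}[Cubic theorem]\label{cubic}
Let $\Kk\subset\R^n$ be a non-empty compact convex set. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\Kk$ is semialgebraic.
\item[(ii)] There exist $m\geq1$ and a polynomial map $f:\R^m\to\R^n$ of degree $\leq3$ such that $f(\B_m)=\Kk$.
\end{itemize}
If in addition $\Kk=-\Kk$, the components of $f$ can be chosen to be cubic forms.
\end{thm}

This solves Problem \ref{prob} for convex sets. Let $\Qq_m$ be the spectrahedron of pairs $(x,X)$, with $x\in\R^m$ and $X$ a symmetric $m\times m$ matrix, such that $X-xx^T$ is positive semidefinite and $\tr(X)\leq1$.

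\begin{cor}\label{values}
Let $\Kk$ be a compact convex semialgebraic set of positive dimension. Then
$$
\dg(\Kk)=\begin{cases}
1&\text{if $\Kk$ is an ellipsoid in its affine hull,}\\
2&\text{if $\Kk$ is an affine image of some $\Qq_m$ and not an ellipsoid,}\\
3&\text{otherwise.}
\end{cases}
$$
The value $3$ occurs for $\Kk=\{y_1^6+y_2^6\leq1\}\subset\R^2$.
\end{cor}

There is no universal bound for non-convex sets. Restricting $f$ to segments, we see that any two points of $\Ss$ are joined inside $\Ss$ by a polynomial path of degree $\leq\dg(\Ss)$, and a winding set forces such paths to have large degree. Our second main result says that this is the only obstruction, up to a logarithm, once we keep track of the distance to the boundary.

Fix a semialgebraic norm $|\cdot|$ on the target $\R^n$, for instance the Euclidean norm or the maximum norm, and put $\rho(y):=\dist(y,\R^n\setminus\Ss)$. This function is $1$-Lipschitz.

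\begin{defn}\label{size}
Let $\Ss\subset\{|y|\leq1\}$ be a non-empty compact set and let $\lambda\geq2$ be an integer.
\begin{itemize}
\item[(i)] A \emph{$\lambda$-path} is a polynomial path $\gamma:[0,1]\to\Ss$ of degree $\leq\lambda$ such that $\gamma(0)=0$ and $\rho(\gamma(t))\geq(\frac{1-t}{2})^\lambda$ on $[0,1]$.
\item[(ii)] A \emph{$\lambda$-map} is a polynomial map $f:\B_m\to\Ss$ of degree $\leq\lambda$ such that $f(0)=0$ and $\rho(f(x))\geq(\frac{1-\|x\|}{2})^\lambda$ on $\B_m$.
\end{itemize}
Let $\lambda(\Ss)$ be the least $\lambda$ such that each point of $\Ss$ is the endpoint of a $\lambda$-path. Let $\Lambda(\Ss)$ be the least $\lambda$ such that, for some $m$, there is a surjective $\lambda$-map $\B_m\to\Ss$. If there is no such $\lambda$, the value is $+\infty$.
\end{defn}

Clearly $\dg(\Ss)\leq\Lambda(\Ss)$. If $\Ss$ is semialgebraic, then $\lambda(\Ss)$ is finite exactly when $\Int(\Ss)$ is connected, is dense in $\Ss$ and contains the origin (Lemma \ref{finite}). After a translation and a homothety, the next theorem therefore applies to the closure of any non-empty bounded connected open semialgebraic set, whatever its singularities.

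\begin{thm}[From paths to balls]\label{paths}
There is an absolute constant $C$ such that every compact semialgebraic set $\Ss\subset\{|y|\leq1\}\subset\R^n$ with $\lambda(\Ss)<+\infty$ satisfies
$$
\lambda(\Ss)\leq\Lambda(\Ss)\leq C\lambda(\Ss)\log\lambda(\Ss).
$$
\end{thm}

The upper bound has the right order, even if we only ask for small degree.

\begin{thm}\label{sharp}
There is $c>0$ with the following property. For arbitrarily large $\lambda$ there exists a finite union $\Ss\subset[-1,1]^2$ of convex polygons such that $\lambda(\Ss)\leq\lambda$ for the maximum norm and $\dg(\Ss)\geq c\lambda\log\lambda$.
\end{thm}

In concrete situations the method gives bounds in purely metric terms.

\begin{cor}\label{metric}
Let $\Ss\subset\R^n$ be a compact semialgebraic set.
\begin{itemize}
\item[(i)] If $\Ss\subset\{|y|\leq R\}$ is star-shaped with respect to each point of $\{|y|\leq r\}$, where $r>0$, then $\dg(\Ss)\leq3\log_2(R/r)+15$.
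\item[(ii)] If $\Ss=\Tt+\{|y|\leq1\}$ and any two points of $\Tt$ are joined in $\Tt$ by a path of length $\leq L$, where $L\geq1$, then $\dg(\Ss)\leq CL$ for an absolute constant $C$.
\end{itemize}
Both orders of growth are attained in $\R^2$.
\end{cor}

For example, let $\Ss$ be a finite union of cubes of the standard tiling of $\R^n$. If one can pass from any of them to any other by crossing at most $L$ common facets, then $\dg(\Ss)\leq CL$, regardless of $n$ and of the number of cubes. To see this, rescale the cubes to have side $2$, use the maximum norm, and let $\Tt$ be the graph that joins the centers of adjacent cubes.

\subsection{State of the art}

The study of polynomial images goes back to a problem of Gamboa \cite{g}. Fernando and Ueno \cite{fu} proved that a finite union of $n$-dimensional compact convex polyhedra of $\R^n$ is a polynomial image of $\B_n$ if and only if it is connected by analytic paths. They obtained a similar result for unions of their `bricks'. Their maps visit the pieces one after another, so the degrees depend on the number of pieces and on the way each piece is parameterized. Fernando estimated the degrees of polynomial paths in piecewise linear sets \cite{f2} and classified the one-dimensional polynomial images of balls \cite{f1}. Carbone and Fernando \cite{cf} characterized the images of balls under Nash maps.

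For convex polytopes, degree $2$ is enough: squaring the coordinates sends a ball onto a simplex, and simplices project onto all polytopes \cite[\S2.1]{fu}. Convex quadratic images of balls are projections of spectrahedra. Scheiderer \cite{sch} showed that many convex semialgebraic sets are not of this kind; see \cite[Thm.2.5]{nt} for a recent example built from cubic forms. We know of no earlier bound for $\dg(\Kk)$ that is independent of the description of $\Kk$, even for convex subsets of the plane.

The proofs borrow several ideas. Adding maps defined on mutually orthogonal subspaces generalizes the parameterization of the simplex just mentioned. Working in a semialgebraic set whose points are polynomial maps comes from \cite[\S5]{fu}. Encoding quadratic conditions by a cubic form on a sphere is a device of Nesterov \cite{ne}. Rescaling small patches to shrink their higher order terms is familiar from Yomdin's work \cite{y}. The description of degree $2$ in Corollary \ref{values} rests on known facts about the trust region problem \cite{pt,jl}.

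\subsection{Related problems and open questions}

\noindent{\em Norms and optimization.} Apply Theorem \ref{cubic} to the dual unit ball of a norm $\nu$ on $\R^n$. It follows that $\nu$ is semialgebraic if and only if there are cubic forms $f_1,\ldots,f_n$ on some $\R^m$ such that
$$
\nu(a)=\max_{\|x\|=1}|a_1f_1(x)+\cdots+a_nf_n(x)|\quad\text{for all }a\in\R^n.
$$
In the language of \cite{sss}, the cubic Veronese orbitopes project onto all symmetric semialgebraic convex bodies.

\noindent{\em The dimension of the ball.} The number $m$ in Theorem \ref{cubic} cannot be bounded in terms of $n$. Indeed, the cubic images of a fixed ball form a semialgebraic family, and the polygons in such a family have boundedly many vertices. Our proofs obtain $m$ by compactness, and they do not settle the questions of \cite{fu} for prescribed $m$.

\begin{quest}
Can $m$ be bounded in Theorem \ref{cubic} in terms of $n$ and of the number and degrees of the polynomials that describe $\Kk$?
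\end{quest}

\subsection*{Structure of the article}

In Section \ref{s2} we parameterize a compact semialgebraic set, up to a very flat error, by a polynomial map of uncontrolled degree. In Section \ref{s3} we show how to imitate that map by maps of low degree near the set where a certain cubic form is maximal. The error is bounded by a multiple of the amount by which the cubic form falls short of its maximum. This multiple becomes as small as we wish on small patches, which is the key to all the upper bounds. Section \ref{s4} treats convex sets. Theorem \ref{paths} and Corollary \ref{metric} are proved in Section \ref{s5}, and Theorem \ref{sharp} in Section \ref{s6}. The finiteness of $\lambda(\Ss)$ is postponed to Appendix \ref{a1}.

\section{Flat parameterizations of compact semialgebraic sets}\label{s2}

We use Hironaka's theorems in the following form \cite{h}, \cite[Ch.3]{k}. All schemes are of finite type over $\R$.
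\begin{itemize}
\item[(H1)] If $Z$ is integral and affine, there is a projective morphism $Z'\to Z$, with $Z'$ smooth, that is an isomorphism over the smooth locus of $Z$.
\item[(H2)] Let $X$ be smooth and affine, and let $h$ be a regular function that vanishes identically on no component of $X$. There is a projective morphism $X'\to X$, with $X'$ smooth, that is an isomorphism over $\{h\neq0\}$ and such that the pull-back of $h$ is locally a unit times a monomial in a regular system of parameters.
\end{itemize}
The first lemma is a standard consequence of (H1).

\begin{lem}\label{unif}
Let $\Omega\subset\R^N$ be a compact semialgebraic set. There exist a smooth affine scheme $X$ with $X(\R)$ compact and a morphism $\pi:X\to{\mathbb A}^N$ such that $\pi(X(\R))=\Omega$.
\end{lem}
\begin{proof}
By \cite[Thm.2.7.2]{bcr}, $\Omega$ is a finite union of sets $\{h_1\geq0,\ldots,h_s\geq0\}$. Each of them is the projection of the compact algebraic set $\{(y,t):h_i(y)=t_i^2,\ i=1,\ldots,s\}$. We may take disjoint unions. So it suffices to show: {\em for each integral affine $Z$ with $Z(\R)$ compact, there is a morphism $X\to Z$, surjective on real points, with $X$ smooth and affine and $X(\R)$ compact}.

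We use induction on $\dim(Z)$. Take $Z'\subset Z\times{\mathbb P}^a$ as in (H1), and remove from it the hypersurface $w_0^2+\cdots+w_a^2=0$, which has no real points. The result is smooth and affine. Its real locus is compact and covers the smooth real points of $Z$. The remaining real points lie on components of the singular locus, to which the induction hypothesis applies.
\end{proof}

\begin{lem}[Flat parameterization]\label{flat}
Let $\Omega\subset\R^N$ be a non-empty compact semialgebraic set and let $k\geq1$. There exist a polynomial map $g:\R^\ell\to\R^N$ and a polynomial $q\geq0$ on $\R^\ell$ such that:
\begin{itemize}
\item[(i)] $V:=\{q=0\}$ is compact and $g(V)=\Omega$.
\item[(ii)] $\dist(g(\theta),\Omega)=O(q(\theta)^{k+1})$ on a neighborhood of $V$.
\end{itemize}
\end{lem}
\begin{proof}
Write the scheme of Lemma \ref{unif} as $X=\operatorname{Spec}(\R[\theta]/I)$, where $\theta=(\theta_1,\ldots,\theta_\ell)$ and $I=(q_1,\ldots,q_s)$. Extend $\pi$ to a polynomial map on $\R^\ell$ and put $q:=\sum_iq_i^2$, so that $V=X(\R)$. By \L ojasiewicz's inequality \cite[Cor.2.6.7]{bcr}, there is an integer $a\geq1$ with $\dist(\theta,V)^a=O(q(\theta))$ on a compact neighborhood of $V$.

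Let $M:=a(k+1)$. A smooth algebra has the lifting property for nilpotent ideals \cite[\S17]{ega}. Hence the projection $\R[\theta]/I^M\to\R[\theta]/I$ has a section that is a homomorphism of $\R$-algebras. Choosing representatives for the images of the $\theta_i$, we obtain a polynomial map $\nu:\R^\ell\to\R^\ell$ such that
$$
\nu(\theta)\equiv\theta\pmod I\qquad\text{and}\qquad q_i\circ\nu\in I^M\quad(i=1,\ldots,s).
$$
Thus $\nu$ is the identity on $V$, and $q\circ\nu=O(q^M)$ on compact sets. Consequently, $\dist(\nu(\theta),V)=O(q(\theta)^{k+1})$ near $V$. As $\pi$ is locally Lipschitz, $g:=\pi\circ\nu$ satisfies (i) and (ii).
\end{proof}

\section{Imitating polynomials of high degree by cubic forms}\label{s3}

\begin{lem}[Imitation lemma]\label{imit}
Let $\ell,D\geq1$. There exist a finite-dimensional Euclidean space $E$, a cubic form $c$ on $E$ and a linear map $u:E\to\R^\ell$ with the following properties.
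\begin{itemize}
\item[(i)] $|c(x)|\leq\|x\|^3$. In particular, $\tau(x):=\frac12(\|x\|^2+c(x))$ satisfies $0\leq\tau(x)\leq\|x\|^2$ on the unit ball.
\item[(ii)] The set $W:=\{\|x\|=1,\ c(x)=1\}$ satisfies $u(W)\supset\B_\ell$.
\item[(iii)] To each polynomial $p$ of degree $\leq D$ on $\R^\ell$ one can assign a cubic form $p^\sharp$ on $E$, depending linearly on $p$, such that
$$
p^\sharp-p\circ u=O(1-c)\quad\text{on the unit sphere}.
$$
\item[(iv)] For each $k\geq1$ one can likewise assign a polynomial $p^{[k]}$ of degree $\leq4k-1$, depending linearly on $p$, such that
$$
p^{[k]}-p\circ u=O((1-\tau)^k)\quad\text{on the unit ball}.
$$
\end{itemize}
\end{lem}

We will apply (iii) and (iv) componentwise to vector-valued polynomials. By linearity, {\em if the coefficients of $p$ are $O(\veps)$, then so are the implied constants}.

\begin{proof}
We proceed in four steps.

\noindent{\sc Step 1.} {\em The cubic form.} For $e\in\sph^\ell\subset\R^{\ell+1}$ consider the unit vector
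$$
\xi(e):=2^{-D/2}(1,e)^{\otimes D}\in\R^M,\qquad M:=(\ell+2)^D.
$$
Let $U$ be the linear span of the matrices $\xi(e)\xi(e)^T$, with the Frobenius norm. On $E:=\R^M\oplus U$ define, for $x=(z,A)$,
$$
\|x\|^2:=\tfrac13(2\|z\|^2+\|A\|^2),\qquad c(x):=\langle Az,z\rangle.
$$
Let $\|x\|=1$ and $s:=\|A\|$, so that $\|z\|^2=\frac12(3-s^2)$. Then
$$
|c(x)|\leq\tfrac12s(3-s^2)=1-\tfrac12(s-1)^2(s+2)\leq1-(s-1)^2.
$$
This proves (i). Write $\delta:=\sqrt{1-c(x)}$. We have $|s-1|\leq\delta$, and therefore
\begin{equation}\label{rank}
\|A-zz^T\|^2=\tfrac14(s^2-1)^2+2\delta^2=O(\delta^2),\qquad\tr(A)=1+O(\delta).
\end{equation}
The estimates in Steps 2 and 3 also refer to the unit sphere.

\noindent{\sc Step 2.} {\em Linear forms that behave like monomials.} For $\alpha\in\N^\ell$ with $|\alpha|\leq D$, choose $w_\alpha\in\R^M$ such that $\langle w_\alpha,\xi(e)\rangle=e_1^{\alpha_1}\cdots e_\ell^{\alpha_\ell}$ for all $e$. Define
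$$
v_\alpha(z,A):=\langle Aw_\alpha,w_0\rangle,
$$
and let $u_1,\ldots,u_\ell$ be the forms $v_\alpha$ with $|\alpha|=1$. The point $(\xi(e),\xi(e)\xi(e)^T)$ lies in $W$, and its image under $u$ is $(e_1,\ldots,e_\ell)$. This proves (ii).

For $A\in U$ and $|\alpha+\beta|\leq D$ we have $v_{\alpha+\beta}=\langle Aw_\alpha,w_\beta\rangle$ and $v_0=\tr(A)$, because these identities hold on the generators of $U$. By \eqref{rank}, both $v_\alpha v_\beta$ and $v_0v_{\alpha+\beta}$ equal $\langle z,w_\alpha\rangle\langle z,w_\beta\rangle\langle z,w_0\rangle^2+O(\delta)$. Hence
\begin{equation}\label{mult}
v_\alpha v_\beta-v_0v_{\alpha+\beta}=O(\delta),\qquad1-v_0=O(\delta).
\end{equation}
Given $\alpha$, choose a chain $0=\beta_0,\beta_1,\ldots,\beta_{|\alpha|}=\alpha$ in which $\beta_j$ is obtained by adding $1$ to the coordinate $i_j$ of $\beta_{j-1}$. A telescoping sum gives the polynomial identity
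\begin{equation}\label{tele}
u^\alpha=v_\alpha+(1-v_0)u^\alpha+\sum_{j=1}^{|\alpha|}(u_{i_j}v_{\beta_{j-1}}-v_{\beta_j})u^{\alpha-\beta_j}.
\end{equation}
By \eqref{mult} the factors in parentheses are $O(\delta)$. In particular, $u^\alpha=v_\alpha+O(\delta)$.

\noindent{\sc Step 3.} {\em Proof of} (iii). Consider the quadratic forms
$$
Q_0:=\tfrac12(\|x\|^2-v_0^2),\qquad Q_j:=u_{i_j}v_{\beta_{j-1}}-v_0v_{\beta_j}\quad(j\geq1).
$$
All of them are $O(\delta)$, and $Q_0=1-v_0+O(\delta^2)$. So $(1-v_0)u^\alpha=Q_0v_\alpha+O(\delta^2)$. The $j$-th term of the sum in \eqref{tele} is
$$
Q_ju^{\alpha-\beta_j}-(1-v_0)v_{\beta_j}u^{\alpha-\beta_j}=Q_jv_{\alpha-\beta_j}-Q_0v_\alpha+O(\delta^2).
$$
Consequently, the cubic form
$$
\|x\|^2v_\alpha+(1-|\alpha|)Q_0v_\alpha+\sum_{j=1}^{|\alpha|}Q_jv_{\alpha-\beta_j}
$$
equals $u^\alpha+O(\delta^2)$. We assign it to the monomial of exponent $\alpha$ and extend by linearity.

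\noindent{\sc Step 4.} {\em Proof of} (iv). Let $\mu:=(u^\alpha)_{|\alpha|\leq D}$ and $v:=(v_\alpha)_{|\alpha|\leq D}$. The identities \eqref{tele} read $\mu=v+R\mu$, where $R$ is a matrix of polynomials of degree $\leq2$ and $R=O(\sqrt{1-\tau})$ on the unit sphere.

This estimate holds on the whole ball. Indeed, write $x=\|x\|x'$ with $\|x'\|=1$. Then $\|x-x'\|=1-\|x\|\leq1-\tau(x)$, and both $R$ and $\tau$ are Lipschitz on the ball. Iterating the identity, we obtain
$$
\mu=(1+R+\cdots+R^{2k-1})v+R^{2k}\mu.
$$
The first summand has degree $\leq4k-1$ and the second is $O((1-\tau)^k)$, as required.
\end{proof}

\section{Convex semialgebraic sets}\label{s4}

\subsection{Proof of Theorem \ref{cubic}}

The implication (ii) $\Longrightarrow$ (i) is the Tarski--Seidenberg theorem. For the converse, we work in the affine hull of $\Kk$ and assume $0\in\Int(\Kk)$. No translation is needed if $\Kk=-\Kk$. Let $\mu$ be the gauge of $\Kk$. It is subadditive, positively homogeneous and Lipschitz, and $\Kk=\{\mu\leq1\}$.

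\noindent{\sc Step 1.} {\em A parameterization of large degree.} Apply Lemma \ref{flat} to $\Omega:=\Kk$ with $k=1$, and put $G:=(1-q)g$. Near $V$ we have
$$
\mu\circ G\leq(1-q)(1+O(q^2))\leq1.
$$
Thus $G(V)=\Kk$, and $G$ maps an open neighborhood of $V$ into $\Kk$. Apply Lemma \ref{imit} with $D\geq\deg(G)$. The space $E$ and the form $c$ are now fixed.

\noindent{\sc Step 2.} {\em Small patches.} Let $\theta\in V$ and $y:=G(\theta)$. For $0<\veps\leq1$, the polynomial map $p_\veps(w):=G(\theta+\veps w)-y$ has degree $\leq D$ and coefficients $O(\veps)$. Define
$$
f_\theta(x):=\tau(x)y+p_\veps^\sharp(x),\qquad x\in E.
$$
We claim: {\em if $\veps$ is small enough, then $\mu(f_\theta(x))\leq\|x\|^2$ on the unit ball}.

Suppose first $\|x\|=1$, so that $1-c(x)=2(1-\tau(x))$. For small $\veps$, the point $G(\theta+\veps u(x))$ belongs to $\Kk$ for all such $x$. We have
$$
f_\theta=\tau\,G(\theta+\veps u)+(1-\tau)\,p_\veps\circ u+(p_\veps^\sharp-p_\veps\circ u).
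$$
Hence $\mu(f_\theta(x))\leq\tau(x)+C\veps(1-\tau(x))$, with $C$ independent of $x$ and $\veps$. For $\veps\leq1/C$ this gives $f_\theta(x)\in\Kk$. Now $f_\theta$ is the sum of $\frac12\|x\|^2y$ and a homogeneous cubic map. So, for $0\leq t\leq1$,
$$
f_\theta(tx)=t^2\big((1-t)\tfrac{y}{2}+tf_\theta(x)\big)\in t^2\Kk,
$$
and the claim follows.

Fix such an $\veps=\veps_\theta$. On $W$ we have $f_\theta=G(\theta+\veps_\theta u)$. By Lemma \ref{imit}(ii), $f_\theta(W)$ contains $G(\theta+\veps_\theta\B_\ell)$.

\noindent{\sc Step 3.} {\em Orthogonal sum.} Finitely many balls $\theta_j+\veps_{\theta_j}\B_\ell$, for $j=1,\ldots,s$, cover the compact set $V$. On the orthogonal sum $E^s$ define
$$
f(x_1,\ldots,x_s):=f_{\theta_1}(x_1)+\cdots+f_{\theta_s}(x_s).
$$
This map has degree $\leq3$. On the unit ball, $\mu(f(x))\leq\sum_j\|x_j\|^2\leq1$, so the image lies in $\Kk$. Taking one block in $W$ and the others equal to $0$, we see that the image contains $G(V)=\Kk$.

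If $\Kk=-\Kk$, use instead the homogeneous cubic maps $f_\theta:=c\,y+p_\veps^\sharp$. The computation of Step 2, with $c$ in place of $\tau$, gives $\mu\circ f_\theta\leq1$ at the points of the unit sphere where $c\geq0$. As $c$ and $f_\theta$ are odd and $\mu$ is even, this holds on the whole sphere. So $\mu(f_\theta(x))\leq\|x\|^3$, and Step 3 applies unchanged.\qed

\subsection{Proof of Corollary \ref{values}}

The affine images of balls are the ellipsoids. The set $\Qq_m$ is the image of the ball $\{\|x\|^2+\|Y\|^2\leq1\}\subset\R^m\oplus\R^{m\times m}$ under the map $(x,Y)\mapsto(x,xx^T+YY^T)$. So its affine images have $\dg\leq2$.

Conversely, a convex quadratic image of $\B_m$ is an affine image of the convex hull of $\{(x,xx^T):x\in\B_m\}$. It is well known that this hull is $\Qq_m$, and we recall why. The set $\Qq_m$ is convex and contains all these points. Let $(x,X)\in\Qq_m$ and $a:=\tr(X-xx^T)\leq1-\|x\|^2$. We may suppose $a>0$. Diagonalizing $X-xx^T$, we write $(x,X)$ as a convex combination of points $(x,xx^T+aee^T)$ with $\|e\|=1$. The line $x+se$ meets the unit sphere at parameters $s_-<0<s_+$ with $-s_-s_+=1-\|x\|^2\geq a$. Hence some probability measure on $\{s_-,0,s_+\}$ has mean $0$ and variance $a$. It exhibits $(x,xx^T+aee^T)$ as a point of the hull. Together with Theorem \ref{cubic}, this proves the formula for $\dg(\Kk)$.

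For the example we need the following error bound (see \cite{jl}): {\em if $p\geq0$ is a polynomial of degree $\leq2$ on $\B_m$ and $Z:=\{p=0\}\cap\B_m\neq\varnothing$, then $\dist(x,Z)=O(p(x)^{1/4})$ on $\B_m$}.

Indeed, the S-lemma \cite{pt} gives $p=b(1-\|x\|^2)+\|F(x)\|^2$ with $b\geq0$ and $F$ an affine map. Let $x'$ and $x_0$ be the orthogonal projections of $x$ and $0$ onto $H:=\{F=0\}$, and let $R^2:=1-\|x_0\|^2$. Then $\|x-x'\|=O(\sqrt{p(x)})$ and $\|x'-x_0\|^2-R^2=\|x'\|^2-1$. If $b=0$, then $Z$ is the ball of center $x_0$ and radius $R$ in $H$, and the positive part of $\|x'\|^2-1$ is $O(\sqrt{p(x)})$. If $b>0$, then $Z$ is the corresponding sphere, and $\|x'\|^2-1=O(\sqrt{p(x)})$. In both cases $\dist(x',Z)=O(p(x)^{1/4})$.

Suppose now that a quadratic map $f=(f_1,f_2)$ sends $\B_m$ onto $\Kk=\{y_1^6+y_2^6\leq1\}$. Take $p:=1-f_2$. As $f_1$ vanishes on $Z$, we get $|y_1|=O((1-y_2)^{1/4})$ on $\Kk$. But the boundary points near $(0,1)$ satisfy $1-y_2\leq y_1^6$, which is a contradiction.\qed

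\section{Assembling polynomial paths}\label{s5}

Without convexity, the sum in Step 3 above may leave the set. However, at most one block $x_j$ of a point of the unit ball has $\tau(x_j)>\frac12$. We use $\tau(x_j)$ as the time along a path that barely moves before time $\frac12$. Then all blocks but one contribute very little.

\subsection{Paths with a slow start}

\begin{lem}[Assembly lemma]\label{assembly}
Let $\Ss\subset\R^n$ be a non-empty compact semialgebraic set and let $d,k\geq1$ be integers. Let $\chi:[0,1]\to\R$ be a continuous semialgebraic function such that $\chi(t)/t$ is non-decreasing and $rt^k\leq\chi(t)\leq r't^k$ for some $r,r'>0$. Suppose that each point of $\Ss$ equals $\gamma(1)$ for some polynomial path $\gamma$ of degree $\leq d$ satisfying
\begin{equation}\label{slow}
\rho(\gamma(t))\geq4\chi(1-t)\ \text{ on }[0,1],\qquad|\gamma(t)|\leq\chi(t)\ \text{ on }[0,\tfrac12].
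\end{equation}
Then there is a polynomial map $f:\R^m\to\R^n$ of degree $\leq3d+4k-1$ such that $f(\B_m)=\Ss$, $f(0)=0$ and $\rho(f(x))\geq\chi(1-\|x\|)$ on $\B_m$.
\end{lem}
\begin{proof}
The function $\chi$ is increasing and superadditive, because $\chi(t)/t$ is non-decreasing. Let $\Pp$ be the vector space of polynomial paths of degree $\leq d$ that are divisible by $t^k$, endowed with any norm. Then $|\gamma(t)|=O(\|\gamma\|t^k)$ for $\gamma\in\Pp$ and $t\in[0,1]$. The paths of degree $\leq d$ that satisfy \eqref{slow} form a compact semialgebraic set $\Omega\subset\Pp$.

\noindent{\sc Step 1.} {\em A polynomial family of paths.} Let $g:\R^\ell\to\Pp$, $q$ and $V$ be given by Lemma \ref{flat} for $\Omega$ and $k$. Define a polynomial map $G:\R^\ell\to\Pp$ by
$$
G(\theta)(t):=g(\theta)\big((1-q(\theta))t\big).
$$
It satisfies $G(V)=\Omega$. Let $\theta$ be close to $V$, write $q:=q(\theta)\in[0,1]$, and let $\gamma\in\Omega$ be nearest to $g(\theta)$. For $s\in[0,1]$ the difference $g(\theta)(s)-\gamma(s)$ is $O(q^{k+1}s^k)$. So, if $\theta$ is close enough to $V$,
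$$
|g(\theta)(s)-\gamma(s)|\leq\tfrac r2q^ks^k\leq\tfrac12\min\{\chi(q),\chi(s)\}.
$$
Take $s:=(1-q)t$. Then $s\leq t$ and $1-s\geq\max\{q,1-t\}$. We deduce that, for all $\theta$ in an open neighborhood of $V$,
\begin{equation}\label{slow2}
\rho(G(\theta)(t))\geq\tfrac72\chi(1-t)\ \text{ on }[0,1],\qquad|G(\theta)(t)|\leq\tfrac32\chi(t)\ \text{ on }[0,\tfrac12].
\end{equation}

\noindent{\sc Step 2.} {\em Small patches.} Apply Lemma \ref{imit} with $D\geq\deg(G)$. For $\theta\in V$ let $p_\veps(w):=G(\theta+\veps w)-G(\theta)$, whose coefficients are $O(\veps)$. For each $x\in E$, the element $G(\theta)+p_\veps^{[k]}(x)$ of $\Pp$ is a path. We evaluate it at time $\tau(x)$:
$$
f_\theta(x):=\big(G(\theta)+p_\veps^{[k]}(x)\big)(\tau(x)).
$$
This is a polynomial map of degree $\leq3d+4k-1$, and $f_\theta(0)=0$. On the unit ball,
$$
f_\theta(x)-G(\theta+\veps u(x))(\tau(x))=O\big(\veps\,\tau(x)^k(1-\tau(x))^k\big).
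$$
By \eqref{slow2} we can fix $\veps=\veps_\theta$ so small that, on the unit ball,
\begin{equation}\label{slow3}
\rho(f_\theta(x))\geq3\chi(1-\tau(x)),\qquad|f_\theta(x)|\leq2\chi(\tau(x))\ \text{ if }\tau(x)\leq\tfrac12.
\end{equation}
On $W$ we have $\tau=1$ and $f_\theta(x)=G(\theta+\veps_\theta u(x))(1)$.

\noindent{\sc Step 3.} {\em Orthogonal sum.} Cover $V$ by balls $\theta_j+\veps_{\theta_j}\B_\ell$, for $j=1,\ldots,s$, and define $f(x):=\sum_jf_{\theta_j}(x_j)$ on $E^s\cong\R^m$. Taking one block in $W$ and the others equal to $0$, we see that $f(\B_m)$ contains the endpoints of all paths in $\Omega$. Hence it contains $\Ss$.

Let $x\in\B_m$ and $\tau_j:=\tau(x_j)$. Then $\sum_j\tau_j\leq\|x\|^2\leq1$. Say $\tau_1$ is the largest of these numbers, so that the others are $\leq\frac12$. By \eqref{slow3} and superadditivity,
$$
\rho(f(x))\geq3\chi(1-\tau_1)-2\sum_{j>1}\chi(\tau_j)\geq\chi(1-\tau_1)\geq\chi(1-\|x\|).
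$$
Thus $f$ maps the open ball into $\Ss$. As $\Ss$ is closed, $f(\B_m)=\Ss$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
(i) Let $d:=\lceil\log_2(R/r)\rceil+3$. For $y\in\Ss$, the path $\gamma(t):=t^dy$ satisfies $\rho(\gamma(t))\geq r(1-t^d)\geq r(1-t)$ on $[0,1]$, and $|\gamma(t)|\leq rt/4$ on $[0,\frac12]$. Lemma \ref{assembly}, with $k=1$ and $\chi(t):=rt/4$, gives $\dg(\Ss)\leq3d+3$.

For the lower bound use the maximum norm and the cross
$$
\Ss:=([-1,1]\times[-r,r])\cup([-r,r]\times[-1,1]).
$$
Let $(a,b)$ be a path of degree $\leq N$ in $\Ss$ from $(1,0)$ to $(0,1)$. Then $\max|a|=\max|b|=1$ and $\max|ab|\leq r$. The classical inequality $\max|a|\cdot\max|b|\leq C^N\max|ab|$ for polynomials on an interval \cite[\S5.3]{be} yields $N\geq\log(1/r)/\log C$.

(ii) We may assume $0\in\Tt$. Write a given point of $\Ss$ as $p+v$ with $p\in\Tt$ and $|v|\leq1$. Choose a $4L$-Lipschitz path $\eta:[0,1]\to\Tt$ equal to $0$ on $[0,\frac12]$ and to $p$ on $[\frac34,1]$. The function $h(t):=(\eta(t)-tp)/(t(1-t))$ equals $-p/(1-t)$ on the first interval and $p/t$ on the second, so it is $O(L)$-Lipschitz on $[0,1]$.

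By Jackson's theorem there is a polynomial path $h_1$ of degree $O(L)$ with $|h-h_1|\leq\frac1{16}$. The constants are absolute, because Jackson's approximants depend linearly on $h$ and can be tested against linear forms of norm $1$. The path
$$
\gamma(t):=tp+t(1-t)h_1(t)+t^5v
$$
ends at $p+v$ and satisfies $|\gamma(t)-\eta(t)|\leq\frac1{16}t(1-t)+t^5$. As $\rho\circ\eta\geq1$, condition \eqref{slow} holds with $\chi(t):=t/8$, and Lemma \ref{assembly} applies.

For the lower bound take the columns $[2i,2i+1]\times[0,3]$, for $0\leq i\leq N$, and join consecutive ones by a unit square, alternately at the top and at the bottom. Here $L=O(N)$. The second coordinate of any path from the first column to the last crosses the value $\frac32$ at least $N-1$ times.
\end{proof}

\subsection{Slowing down a path}

The substitution $t\mapsto t^{O(\lambda)}$ gives a $\lambda$-path a slow start, but it raises the degree to $O(\lambda^2)$. We use instead a transcendental substitution that stays bounded on a complex strip of width about $1/\log\lambda$, and then interpolate.

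\begin{lem}\label{slowdown}
There is an absolute constant $C$ with the following property. For each integer $\lambda\geq2$ there is a function $\chi$ as in Lemma \ref{assembly}, with $k=\lambda$ and $r\geq C^{-\lambda}$, such that the endpoint of any $\lambda$-path is also the endpoint of a polynomial path of degree $\leq C\lambda\log\lambda$ that satisfies \eqref{slow}.
\end{lem}
\begin{proof}
Let $a$ be a large integer, independent of $\lambda$. Put
\begin{gather*}
N:=(a\lambda)^4,\qquad L:=\log N,\qquad M:=12\lceil aL\rceil,\qquad r:=\tfrac18(48a)^{-\lambda},\\
\kappa(t):=\min\{1,Mt\},\qquad\chi(t):=rt\kappa(t)^{\lambda-1}.
\end{gather*}
Then $12aL\leq M\leq24aL$. On $[0,1]$ we have $t\leq\kappa(t)\leq Mt$, so $\chi$ is as in Lemma \ref{assembly} and $r\kappa^\lambda/M\leq\chi\leq r\kappa^\lambda$. As $L\leq4a\lambda$, we can fix $a\geq10$ so large that, for all $\lambda\geq2$,
\begin{equation}\label{choice}
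(20L)^\lambda e^{-\sqrt N}\leq\frac r2,\qquad6L(40e^{-5a})^\lambda\leq\frac r{2M}.
\end{equation}

\noindent{\sc Step 1.} {\em The substitution.} Define
$$
\varphi(t):=\tanh(Lt/2)=\frac{N^t-1}{N^t+1},\qquad\psi(t):=\Big(\frac{\varphi(t)}{\varphi(1)}\Big)^N.
$$
The function $\psi$ increases from $0$ to $1$ on $[0,1]$. On the strip $\Sigma:=\{|\operatorname{Im}t|<\pi/(2L)\}$ the real part of $N^t$ is positive. So $\varphi$ is holomorphic there with $|\varphi|\leq1$, and $|\psi|\leq(\frac{N+1}{N-1})^N\leq9$.

On $(0,1]$ we have $(\log\psi)'=NL/\sinh(Lt)\geq2L$. Therefore
\begin{equation}\label{end}
1-\psi(t)\geq1-e^{-2L(1-t)}\geq\tfrac12\min\{1,2L(1-t)\}\geq\frac{\kappa(1-t)}{24a}.
\end{equation}
On $[0,\frac12]$ we have both $\varphi(t)\leq Lt/2$ and $\varphi(t)\leq\frac{\sqrt N-1}{\sqrt N+1}\leq e^{-2/\sqrt N}$. Use the first bound for $\lambda$ of the $N$ factors of $\psi$, and the second for the other $N-\lambda\geq N/2$. This gives
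\begin{equation}\label{start}
\psi(t)\leq9(Lt/2)^\lambda e^{-\sqrt N}\quad\text{on }[0,\tfrac12].
\end{equation}

Let $\gamma$ be a $\lambda$-path and put $\alpha:=\gamma\circ\psi$. Let $b$ be a real linear form of norm $\leq1$ on $\R^n$. The polynomial $b\circ\gamma$ has degree $\leq\lambda$ and is bounded by $1$ on $[0,1]$. By Bernstein's growth inequality it is bounded by $40^\lambda$ on the complex disc of radius $9$. So $|b\circ\alpha|\leq40^\lambda$ on $\Sigma$. Moreover, Schwarz's lemma gives $|\gamma(s)|\leq40^\lambda s/9$ on $[0,1]$. From \eqref{end}, \eqref{start} and \eqref{choice} we obtain
\begin{equation}\label{alpha}
\rho(\alpha(t))\geq8\chi(1-t)\ \text{ on }[0,1],\qquad|\alpha(t)|\leq\tfrac r2t^\lambda\leq\tfrac12\chi(t)\ \text{ on }[0,\tfrac12].
\end{equation}

\noindent{\sc Step 2.} {\em Interpolation.} Let $\omega$ be the polynomial of degree $M$ defined by $\omega(2\cos\vartheta)=\frac12(\cos(M\vartheta)-1)$. All its zeros lie in $[-2,2]$. They include $0$ and $1$, because $12$ divides $M$. On $[0,1]$ we have $|\omega|\leq1$ and $|\omega'|\leq M$, so
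$$
|\omega(t)|\leq\min\{\kappa(t),\kappa(1-t)\}.
$$
Let $\beta$ be the Hermite interpolant of $\alpha$ at the zeros of $\omega^\lambda$, counted with multiplicity. It is a real polynomial path of degree $<\lambda M$, and $\beta(1)=\gamma(1)$.

Put $\sigma:=1/(2L)$ and consider the ellipse $\Gamma:=\{w+w^{-1}:|w|=e^\sigma\}$. Its points are $2\cosh\sigma\cos\vartheta+2i\sinh\sigma\sin\vartheta$. It lies in $\Sigma$, surrounds $[-2,2]$ and has length $\leq6\pi$. Its distance to $[0,1]$ is at least $\sigma$, as one sees by separating the cases $|\sin\vartheta|\geq\frac12$ and $|\sin\vartheta|<\frac12$. On $\Gamma$ we have
$$
|\omega|=\tfrac14|w^M+w^{-M}-2|\geq\tfrac14(e^{6a}-3)\geq e^{5a}.
$$
Apply Hermite's remainder formula
$$
\alpha(t)-\beta(t)=\frac{\omega(t)^\lambda}{2\pi i}\int_\Gamma\frac{\alpha(\zeta)\,d\zeta}{\omega(\zeta)^\lambda(\zeta-t)}
$$
after composing with each form $b$. By \eqref{choice}, for $t\in[0,1]$ we get
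$$
|\alpha(t)-\beta(t)|\leq6L(40e^{-5a})^\lambda|\omega(t)|^\lambda\leq\tfrac12\min\{\chi(t),\chi(1-t)\}.
$$
In view of \eqref{alpha}, the path $\beta$ satisfies \eqref{slow}. Its degree is less than $96a\lambda\log(a\lambda)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{paths}}

If $f$ is a $\lambda$-map and $x\in\B_m$, then $t\mapsto f(tx)$ is a $\lambda$-path that ends at $f(x)$. Hence $\lambda(\Ss)\leq\Lambda(\Ss)$.

Let now $\lambda:=\lambda(\Ss)$. Lemmas \ref{slowdown} and \ref{assembly} provide a polynomial map $f$ of degree $\leq3C\lambda\log\lambda+4\lambda$ such that $f(\B_m)=\Ss$, $f(0)=0$ and
$$
\rho(f(x))\geq C^{-\lambda}(1-\|x\|)^\lambda\quad\text{on }\B_m.
$$
It is a $\Lambda$-map for every integer $\Lambda\geq\max\{\deg(f),\lambda,\lambda\log_2C\}$. Consequently, $\Lambda(\Ss)=O(\lambda\log\lambda)$ with an absolute constant.\qed

\section{Turning a corner}\label{s6}

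The sets of Theorem \ref{sharp} are thin neighborhoods of two algebraic arcs that meet at the origin. Each arc is easy to follow. A single path that follows both is constrained by Schottky's theorem: {\em a holomorphic function on a disc that omits the values $\pm1$, and has modulus $\leq\frac12$ at the center, is bounded by an absolute constant on the concentric disc of half the radius}.

\begin{proof}[Proof of Theorem \ref{sharp}]
All constants in this proof are absolute. In coordinates $(x,y)$ on $\R^2$ put
$$
H_1:=(1-x^2)(1+y)-1,\qquad H_2:=H_1-\tfrac x2.
$$
Define $F(x):=x^2/(1-x^2)$ on $[-\frac14,0]$ and $F(x):=(x^2+\frac x2)/(1-x^2)$ on $[0,\frac14]$. Then $H_1$ vanishes on the left half of the graph of $F$, and $H_2$ on the right half.

Let $j$ be a large integer and $\veps:=2^{-j}$. Choose a piecewise linear interpolant $P$ of $F$, with $0$ and $\pm\frac14$ among its nodes, such that $P-F$ is $\frac\veps2$-Lipschitz. The set
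$$
\Ss:=\operatorname{graph}(P)+[-\veps,\veps]^2\subset[-\tfrac12,\tfrac12]^2
$$
is a finite union of convex polygons.

\noindent{\sc Step 1.} {\em $\lambda(\Ss)=O(j)$.} Write a point of $\Ss$ as $(a,P(a))+v$ with $|a|\leq\frac14$ and $|v|\leq\veps$. On the half of $[-\frac14,\frac14]$ that contains $a$, some Taylor polynomial $Q$ of $F$ at $0$, of degree $O(j)$, satisfies $|Q'-F'|\leq\frac\veps2$. There $\Delta:=P-Q$ is $\veps$-Lipschitz and vanishes at $0$. Hence $|\Delta(ta)-t\Delta(a)|\leq2\veps|a|(1-t)\leq\frac\veps2(1-t)$ on $[0,1]$. The path
$$
\gamma(t):=(ta,Q(ta)+t\Delta(a))+tv
$$
joins the origin to the given point. Its distance to $(ta,P(ta))$ is at most $\frac\veps2(1-t)+t\veps$. So $\rho(\gamma(t))\geq2^{-j-1}(1-t)$, which proves the assertion.

\noindent{\sc Step 2.} {\em Extension to a strip.} Let $\Ss=f(\B_m)$ and $N:=\deg(f)$. Restrict $f$ to a segment between preimages of the two ends of the graph of $P$, and parameterize the segment affinely by $\cos z$. We obtain a pair $\Gamma(z)=(x(z),y(z))$ of trigonometric polynomials of degree $\leq N$ with $\Gamma(\R)\subset\Ss$, such that $\Gamma(0)$ is the left end and $\Gamma(\pi)$ the right end. Put $h_i:=H_i\circ\Gamma$. Then $h_2(0)=h_1(\pi)=\frac18$.

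The trigonometric polynomial $h_1h_2$ has degree $\leq6N$ and is $O(\veps)$ on $\R$. So it is $O(\veps e^{6N|\operatorname{Im}z|})$ on the complex plane. Let $\eta:=\min\{1,j/(20N)\}$. For large $j$,
$$
|h_1h_2|\leq e^{-j/3}<\tfrac12\quad\text{on }\{|\operatorname{Im}z|\leq\eta\}.
$$
On the complex lines $x=\pm1$ we have $|H_1H_2|\geq\frac12$. Thus $x(z)$ omits $\pm1$ on this strip. By Schottky's theorem, applied to discs centered on $\R$, it is bounded on $\{|\operatorname{Im}z|\leq\eta/2\}$. Since $h_1-h_2=x/2$ and $|h_1h_2|<\frac12$, there is a constant $C_1\geq1$ with $|h_1|,|h_2|\leq C_1$ on this smaller strip.

\noindent{\sc Step 3.} {\em Harnack's inequality.} Let $\Theta:=\{z:\dist(z,[0,\pi])<\eta/2\}$. Let $U_i$ be the harmonic function on $\Theta$ with the continuous boundary values $\min\{j,\log(C_1/|h_i|)\}$. By the maximum principle, $U_i\geq0$ and $U_1+U_2\geq j/3$. Also $U_i\leq\log(C_1/|h_i|)$, because the right-hand side is superharmonic. Hence $U_2(0)$ and $U_1(\pi)$ are at most $\log(8C_1)$.

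We pass from $\pi$ to $0$ in at most $14/\eta$ steps of length $\leq\eta/4$. At each step Harnack's inequality costs a factor of at most $3$. Consequently,
$$
j/3\leq U_1(0)+U_2(0)\leq(3^{14/\eta}+1)\log(8C_1).
$$
For large $j$ this forces $1/\eta\geq c_1\log j$ for a constant $c_1>0$. In particular $\eta=j/(20N)$, and $N\geq\frac{c_1}{20}j\log j$. Together with Step 1, this proves the theorem.
\end{proof}

\appendix
\section{Existence of $\lambda$-paths}\label{a1}

\begin{lem}\label{finite}
Let $\Ss\subset\{|y|\leq1\}$ be a non-empty compact semialgebraic set. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $\lambda(\Ss)<+\infty$.
\item[(ii)] $\Int(\Ss)$ is connected, is dense in $\Ss$ and contains the origin.
\end{itemize}
\end{lem}
\begin{proof}
(i) $\Longrightarrow$ (ii) A $\lambda$-path starts at the origin and lies in $\Int(\Ss)$, except possibly for its endpoint.

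(ii) $\Longrightarrow$ (i) Let $h$ be a non-zero polynomial that vanishes on the boundary of $\Ss$. Then $|h|=O(\rho)$ on $\Ss$. Take $\pi:X\to{\mathbb A}^n$ as in Lemma \ref{unif} for $\Omega:=\Ss$. Discard the components on which $h\circ\pi$ vanishes identically, and apply (H2) to the others. The image of the new real locus is a compact subset of $\Ss$ that contains the dense subset $\Ss\setminus\{h=0\}$, so it is $\Ss$.

Cover this real locus by finitely many small coordinate cubes and cut them into orthants. We obtain finitely many analytic maps $\phi:[0,2]^a\to\Ss$ such that the sets $\phi([0,1]^a)$ cover $\Ss$, and such that $h\circ\phi$ is a monomial times a nowhere vanishing function. It suffices to reach the points of one set $\phi([0,1]^a)$.

Let $e:=(1,\ldots,1)$. There are $c>0$ and $k\geq1$ such that
$$
\rho(\phi(\theta+se))\geq cs^k\quad\text{for }\theta\in[0,1]^a,\ s\in[0,1].
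$$
For $\theta\in[0,1]^a$ define a path $\alpha_\theta:[0,1]\to\Ss$ in three pieces. On $[0,\frac13]$ it is a fixed path in $\Int(\Ss)$ from $0$ to $\phi(e)$. On $[\frac13,\frac23]$ it is $\phi(e+(3t-1)\theta)$. On $[\frac23,1]$ it is $\phi(\theta+3(1-t)e)$. This family is continuous in $(\theta,t)$ and analytic near $t=1$. After decreasing $c$, it satisfies $\rho(\alpha_\theta(t))\geq c(1-t)^k$.

Write $\alpha_\theta(t)=T_\theta(t)+(1-t)^kR_\theta(t)$, where $T_\theta$ is the Taylor polynomial of order $k-1$ at $t=1$. The remainder $R_\theta(t)$ is continuous in $(\theta,t)$. So the Bernstein polynomials $B_NR_\theta$ converge to $R_\theta$ uniformly in $(\theta,t)$, and they agree with it at $t=0$. For one large $N$, all the paths
$$
\gamma_\theta(t):=T_\theta(t)+(1-t)^kB_NR_\theta(t)
$$
satisfy $\gamma_\theta(0)=0$, $\gamma_\theta(1)=\phi(\theta)$ and $\rho(\gamma_\theta(t))\geq\frac c2(1-t)^k$. They are $\lambda$-paths as soon as $\lambda\geq N+k$ and $2^{-\lambda}\leq c/2$, as required.
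\end{proof}

\end{document}
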